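\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{paralist}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\WP}{\mathsf{WP}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\mat}{\mathsf{mat}}
\newcommand{\Merge}{\mathsf{Merge}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Peak}{\mathsf{Peak}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
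\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\let\le\leqslant
\let\ge\geqslant

\title{The average-case complexity of the Word Problem\\ for all groups of matrices is $n+1+o(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Deciding whether a word on the generators of a group represents the identity is known as the Word Problem. We show that in every finitely generated group of matrices over a commutative ring, this takes on average no longer than reading the word.

Lipton and Zalcstein \cite{LZ} gave a logspace algorithm for linear groups in characteristic~0. The study of random inputs goes back to Kapovich, Myasnikov, Schupp and Shpilrain \cite{KMSS1,KMSS2}. They obtained linear average time when the Word Problem is subexponential and a finite-index subgroup has a non-elementary hyperbolic quotient. Olshanskii and Shpilrain \cite{OS} did the same for polycyclic groups, and for groups with a polynomial Word Problem which map onto a lamplighter group. The closest result to ours is due to Bassino, Jug\'e, Nicaud and Weil \cite{BJNW}. They proved that the average-case complexity is $\calO(n)$ for matrices over $\bbQ$, and over rings of finite rank over $\bbZ$ or $\bbQ$, in a model where array accesses and operations on indices have unit cost.

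We keep the notation of \cite{BJNW}. Let $A$ be a finite non-empty set and let $\tilde A=A\sqcup\bar A$, where $\bar A$ consists of formal inverses. A map $\mat\colon A\to\GL_d(R)$ extends to $\tilde A^*$ and to the free group $F(A)$, and its image is a group $G$. Problem $\WP_A$ asks whether a given word of $\tilde A^*$ is trivial in $G$. A \emph{random word} of length $n$ is uniformly distributed either among all words of length $n$, or among the reduced ones. All our statements hold for both distributions, with the same algorithm.

\begin{mainthm}
Let $R$ be any commutative ring and fix $\mat\colon A\to\GL_d(R)$. There are a constant $c>0$ and a deterministic multitape Turing machine, solving $\WP_A$ in polynomial worst-case time, with the following properties.
\begin{enumerate}[(i)]
\item For $n$ large, the machine halts after $n+1$ steps on a random word of length $n$ with probability at least $1-\exp(-n^c)$.
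\item Its average-case complexity is $n+1+\calO(\exp(-n^c))$.
\end{enumerate}
Unless $G$ is trivial, every Turing machine solving $\WP_A$ needs $n+1$ steps on every word of length $n$.
\end{mainthm}

This improves on \cite{BJNW} in three ways. The ring is arbitrary: it may contain transcendentals or nilpotents, and have any characteristic. The machine has no random access. And the bound is optimal up to an additive $o(1)$. In particular, the generic-case complexity is linear on a Turing machine, which does not follow formally from a linear average (see \cite[Direction~3]{Shp}).

Like \cite{KMSS2,OS,BJNW}, we first run a fast test which recognizes most non-trivial words. The test of \cite{BJNW} is a computation modulo an integer that grows with $n$, and it relies on table lookups. Ours works in a local field and proves that a prefix of the input is \emph{far} from the identity. Such a conclusion remains useful when a few more letters arrive, so the test can lag behind the input and still answer at once.

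There are two tests. The first applies to non-amenable linear groups (Section~\ref{sec:free}). It cuts the word into short pieces between which little cancellation occurs, and it relies on the avalanche principle of Goldstein and Schlag \cite{GS} (see also \cite{DK}). The way in which it merges pieces is reminiscent of Gou\"ezel's pivotal times \cite{Gou}. The second applies to groups of affine maps (Section~\ref{sec:affine}), and it does arithmetic only on the few blocks where the multiplier is close to its maximum. Virtually nilpotent groups need no test, by a theorem of Holt and Rees \cite{HR}.

The tests only involve a quotient of a finite-index subgroup, so they reach beyond linear groups (Theorem~\ref{thm:general} and Section~\ref{sec:special}).

\begin{introcor}
For every finite generating set, the Word Problem has average-case complexity $n+1+o(1)$ in the following groups:
\begin{enumerate}[(a)]
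\item finitely generated metabelian groups;
\item finitely generated virtually solvable groups whose Word Problem is decidable in time $\exp(o(n^{1/3}))$;
\item $\mathsf{Aut}(F_r)$ and $\mathsf{Out}(F_r)$ for $r\ge2$, and mapping class groups of closed orientable surfaces of genus at least~$2$.
\end{enumerate}
\end{introcor}

Item (a) settles \cite[Direction~1]{Shp}, which asks for a linear bound. Section~\ref{sec:lower} contains the lower bound, and a comment on the worst case, which we do not improve.

\subsubsection*{Notational Convention}
Logarithms are in base 2, and $\alpha=|\tilde A|$. We write $w(x,y]$ for the factor $w_{x+1}\cdots w_y$ of a word $w$, and $\ell(w)$ for the least length of a word equal to $w$ in $G$. The letters $c$ and $C$ denote positive constants which may change from line to line. A probability depending on $N$ is \emph{negligible} if it is at most $\exp(-N^c)$ for all large $N$.

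\section{Preliminaries}

In Sections 2 and 3, $G$ is any group generated by $A$.

\subsection{Complexity model and basic facts}

Our machines are deterministic multitape Turing machines. The input is followed by an end marker, and the input head starts on the first letter. A machine works in \emph{real time} if it reads one symbol per step and halts on reading the marker, that is, after $n+1$ steps. The model of \cite{BJNW} simulates such machines with constant overhead. As the group is fixed, any finite amount of data about it may be built into the machine.

A \emph{global field} $K$ is a finite extension of $\bbQ$ or of $\bbF_p(x)$. Its completion at a place $v$ is written $K_v$, and $|\cdot|_v$ is the usual modulus if $v$ is Archimedean. The letter $S$ denotes a finite non-empty set of places containing the Archimedean ones. An \emph{$S$-integer} is an element with $|x|_v\le1$ for all $v\notin S$.

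\begin{proposition}\label{prop:basic}
\begin{enumerate}[(i)]
\item A machine which reads its input once from left to right, spends a bounded number of steps on each symbol and halts after the marker can be simulated in real time. This holds even if it has several heads per work tape.
\item The first $m$ digits in $K_v$ of a fixed element of $K$ can be computed in time polynomial in $m$. So can arithmetic operations on floating-point elements of $K_v$ with $m$-digit mantissas and exponents.
\item For $m\ge1$, at most $2^{Cm}$ $S$-integers satisfy $\max_{v\in S}|x|_v\le2^m$. The non-zero ones satisfy $|x|_v\ge2^{-Cm}$ for every $v\in S$.
\end{enumerate}
\end{proposition}

Item (i) combines linear speed-up \cite{HS,Ros} with the main result of \cite{FMR}. Item (ii) is standard, by Newton iteration. In (iii), the first bound is a comparison of volumes, since the $S$-integers are discrete in $\prod_{v\in S}K_v$. The second follows from the product formula.

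\subsection{Two kinds of representations}

Let $\Aff(K)$ be the group of maps $z\mapsto\mu z+\tau$. We write them as pairs, so that $(\mu,\tau)(\mu',\tau')=(\mu\mu',\tau+\mu\tau')$, and we call $\mu$ the \emph{multiplier}. Consider the following condition.
\begin{quote}
$(*)$ Some finite-index subgroup of $G$ has a quotient which is not virtually nilpotent, and which is either solvable or linear over a field.
\end{quote}

\begin{proposition}\label{prop:structure}
If $G$ satisfies $(*)$, then one of the following holds for some global field $K$.
\begin{enumerate}
\item[(F)] There is a morphism $\rho\colon G\to\GL_d(K)$, for some $d$, whose image is not amenable.
\item[(S)] There are a finite-index subgroup $H$ of $G$ and a morphism $\rho\colon H\to\Aff(K)$ whose image contains a non-trivial translation and an element whose multiplier is not a root of unity.
\end{enumerate}
\end{proposition}

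\begin{proof}
Suppose that the quotient in $(*)$ is not virtually solvable, so it is linear. By \cite[Lemma~3.1]{BG}, a finitely generated linear group which is not virtually solvable has a finite-index subgroup with a representation over a global field, whose image is Zariski dense in a simple algebraic group. This image contains a free group of rank 2 \cite{Tits}. Inducing the representation to $G$ gives (F).

Otherwise, a finite-index subgroup of $G$ has a solvable quotient which is not virtually nilpotent. We use a theorem of Groves \cite{Gro}, in the form proved in \cite[Sections~4 and~5]{Bre}: a finitely generated solvable group which is not virtually nilpotent has a finite-index subgroup mapping to $\Aff(F)$, for some field $F$, with an image which is not virtually nilpotent. This image is not abelian, so it contains a translation $(1,\tau)$ with $\tau\ne0$. It is not virtually abelian, so some multiplier $\mu$ has infinite order.

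Let $R\subseteq F$ be a finitely generated ring containing $\tau\inv$ and the coordinates of all elements of the image. It remains to map $R$ to a global field so that $\mu$ keeps infinite order. In characteristic $p$, the element $\mu$ is transcendental, and we take the quotient of $R\otimes_{\bbF_p[\mu]}\bbF_p(\mu)$ by a maximal ideal. In characteristic 0, we take the quotient of $R\otimes\bbQ$ by a maximal ideal. This ideal is arbitrary if $\mu$ is algebraic. If $\mu$ is transcendental, Chevalley's theorem lets us choose it to contain $\mu-k$ for some integer $k\ge2$. In each case the quotient is a global field, by the Nullstellensatz.
\end{proof}

\subsection{Random walks}

In this subsection $\alpha\ge4$, as is the case under $(*)$. We view a random word as a factor of a stationary sequence $(w_i)_{i\in\bbZ}$, which is either i.i.d.\ or the non-backtracking Markov chain.

\begin{lemma}\label{lem:cond}
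Conditionally on the letters outside an interval of length $m$, the distribution of the factor on this interval is at most twice that of a random word of length $m$.
\end{lemma}

\begin{proof}
For reduced words, the conditioning forbids one first letter and one last letter. This leaves a proportion at least $1-2/\alpha\ge1/2$ of the reduced words.
\end{proof}

The next lemma plays the role of the last-passage coupling of \cite{BJNW}. It loses a polynomial factor, which is harmless here.

\begin{lemma}\label{lem:compare}
Let $\beta=\alpha/(\alpha-2)$ and $0<\eta\le1$. For every large $m$ there is $m'\ge m$, with $|m'-\beta m|\le\eta m$, such that the following holds for every $E\subseteq F(A)$. A uniform reduced word of length $m$ lies in $E$ with probability at most $6m$ times the probability that a uniform word of $\tilde A^{m'}$ represents an element of $E$.
\end{lemma}

\begin{proof}
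The distance to the origin of the simple random walk on $F(A)$ changes by $\pm1$ at each step, and grows almost surely with speed $1/\beta$. So, with probability at least $1/2$, it equals $m$ at some time in $[(\beta-\eta)m,(\beta+\eta)m]$. This interval contains at most $3m$ integers. Hence at one of them, say $m'$, the distance is $m$ with probability at least $1/(6m)$. Given this event, the walk is uniformly distributed on the sphere of radius $m$.
\end{proof}

We quote three results. The first is due to Kesten \cite{Kes}. The second extends a theorem of Varopoulos; see \cite{Sal} and \cite[Section~14]{Woe}. The third is in \cite{FK} over the reals and in \cite[Theorem~4.28]{BQ} in general.

\begin{theorem}\label{thm:quoted}
\begin{enumerate}[(i)]
\item For a symmetric random walk on a non-amenable group, whose finite support generates the group, the $m$-step transition probabilities are at most $2^{-cm}$.
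\item Let $Y$ be a connected, locally finite, regular graph of exponential growth, whose automorphism group has finitely many orbits. The $m$-step transition probabilities of the simple random walk on $Y$ are at most $C\exp(-cm^{1/3})$.
\item Let $X_m$ be a product of $m$ i.i.d.\ invertible matrices over a local field. Suppose that they take finitely many values, and that these have no common non-trivial proper invariant subspace. Then $\frac1m\bbE\log\|xX_m\|$ converges, uniformly over unit row vectors $x$, to $\lim_m\frac1m\bbE\log\|X_m\|$.
\end{enumerate}
\end{theorem}

Vectors over a local field carry the Euclidean norm in the Archimedean case and the maximum norm otherwise. Matrices carry the operator norm, and we set $\nu(g)=\log\|g\|$. The following consequence of (iii) is classical; we include a proof because we need it without irreducibility.

\begin{lemma}\label{lem:LD}
Let $X_m$ be a product of $m$ i.i.d.\ invertible matrices over a local field, taking finitely many values. Let $\lambda=\lim\frac1m\bbE\,\nu(X_m)$ be its \emph{exponent}. For each $\eps>0$ there is $c>0$ such that $\bbP[|\nu(X_m)-\lambda m|>\eps m]\le2^{-cm}$ for all large $m$.
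\end{lemma}

\begin{proof}
Choose $m_0$ with $\bbE\,\nu(X_{m_0})\le(\lambda+\eps/2)m_0$, and group the factors $m_0$ at a time. Subadditivity and Hoeffding's inequality bound the upper deviations.

For the lower deviations, put the matrices in block triangular form, with irreducible diagonal blocks $X_m^{(i)}$. Conjugating by a diagonal matrix leaves $\lambda$ unchanged, and makes the off-diagonal blocks of the finitely many values of $X_m$ as small as we wish. By subadditivity, $\lambda\le\frac1m\bbE\max_i\nu(X_m^{(i)})$ for every $m$. Letting $m\to\infty$ and using the bound on upper deviations, we see that some diagonal block has exponent at least $\lambda$. As $\nu(X_m)\ge\nu(X_m^{(i)})$, we may assume irreducibility.

Theorem~\ref{thm:quoted}(iii) then gives $m_0$ such that $\bbE\log\|xX_{m_0}\|\ge(\lambda-\eps/2)m_0$ for all unit vectors $x$. The increments of the sequence $(\log\|xX_{jm_0}\|)_j$ are bounded, and their conditional means are at least $(\lambda-\eps/2)m_0$. Azuma's inequality concludes.
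\end{proof}

\section{Algorithms recognizing most non-trivial words in real time}

\subsection{Monitors}

A \emph{monitor} is a machine which is given a word $w$ and a power $N$ of $2$, larger than some constant. It uses a period $T=T(N)$, which is a power of $2$ with $16\le T\le N/8$. After $\calO(N)$ steps of preparation, it works in rounds of $\calO(T)$ steps each; these bounds hold for all inputs. Round $j$ reads only the first $t=jT$ letters of $w$, where $t\le2N$. It ends with a verdict, \textsf{Far} or \textsf{Unknown}, subject to two conditions.
\begin{enumerate}
\item[(M1)] If the verdict is \textsf{Far}, then $\ell(w(0,t])>2T$.
\item[(M2)] For a random word, the verdict is \textsf{Unknown} with negligible probability, uniformly for $N/2\le t\le2N$.
\end{enumerate}

\begin{lemma}\label{lem:realtime}
If $G$ has a monitor, there is a real-time machine which answers \textsf{No} or \textsf{Unknown}. It answers \textsf{No} only on words which are non-trivial in $G$. On a random word of length $n$, it answers \textsf{Unknown} with probability negligible in $n$.
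\end{lemma}

\begin{proof}
We measure time by the number of letters read. The machine copies its input to a tape with several heads, and detects the times which are powers of 2 with two unary counters. At time $N/2$ it launches a copy $\Pi_N$ of the monitor, and at time $2N$ it stops that copy. Three sets of tapes, used cyclically, suffice: the tapes of $\Pi_N$ are cleaned between times $2N$ and $4N$, and then given to $\Pi_{8N}$.

Each copy makes a large constant number of steps per input letter, so that its preparation ends by time $9N/16$ and a round lasts at most $T/16$. Round $j$ starts as soon as round $j-1$ is over and $jT$ letters are available. By induction, it is over by time
\[\max\{9N/16+jT/16,\ jT+T/16\},\]
which is less than $(j+1)T$ when $jT\ge3N/4$.

Suppose that the input has length $n\in[N,2N)$. Since $n-2T\ge3N/4$, the last round completed by $\Pi_N$ at time $n$ has index $j=\lfloor n/T\rfloor$ or $j=\lfloor n/T\rfloor-1$. On reading the marker, the machine answers \textsf{No} if the verdict of that round was \textsf{Far}, and \textsf{Unknown} otherwise (and also if $n$ is too small for $\Pi_N$ to exist). As $n-jT<2T$, Condition (M1) shows that the answer \textsf{No} is correct. Condition (M2), for these two values of $j$, bounds the probability of \textsf{Unknown}. Finally, Proposition~\ref{prop:basic}(i) makes the machine work in real time.
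\end{proof}

\subsection{A monitor for non-amenable representations}\label{sec:free}

Let $g$ and $h$ be invertible matrices of size at least 2 over a local field. Let $\sigma_1(g)\ge\sigma_2(g)\ge\cdots$ be the singular values of $g$, that is, the absolute values of the diagonal entries in its Cartan decomposition. We define the \emph{gap} and the \emph{cancellation} by
\[\gamma(g)=\log\frac{\sigma_1(g)}{\sigma_2(g)}=2\nu(g)-\nu(\wedge^2g),\qquad
\delta(g,h)=\nu(g)+\nu(h)-\nu(gh).\]
Both are non-negative. The norm of $\wedge^2g$ is submultiplicative, so
\begin{equation}\label{eq:gap}
\gamma(gh)\ge\gamma(g)+\gamma(h)-2\delta(g,h).
\end{equation}
Here is the version of the avalanche principle \cite{GS,DK} that we need.

\begin{lemma}\label{lem:avalanche}
Let $g_1,\dots,g_q$ be invertible matrices and let $\delta_i=\delta(g_i,g_{i+1})$. Suppose that $\gamma(g_i)\ge\delta_{i-1}+\delta_i+6$ for $1<i<q$. Then, for $1\le i<q$,
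\[\delta(g_1\cdots g_i,\ g_{i+1}\cdots g_q)\le\delta_i+2,
\qquad\text{and}\qquad
\gamma(g_1\cdots g_q)\ge\sum_{j\le q}\gamma(g_j)-2\sum_{j<q}(\delta_j+1).\]
\end{lemma}

\begin{proof}
We first show that if $\gamma(g)\ge\delta(f,g)+\delta(g,h)+4$, then
\begin{equation}\label{eq:three}
\delta(fg,h)-\delta(g,h)=\delta(f,gh)-\delta(f,g)\le1.
\end{equation}
Put $x=2^{-\delta(f,g)}$, $y=2^{-\delta(g,h)}$, $z=\|fgh\|/(\|f\|\|g\|\|h\|)$ and $\eta=2^{-\gamma(g)}$, so that $\eta\le xy/16$. Both differences in \eqref{eq:three} equal $\log(xy/z)$. The Cartan decomposition gives a matrix $g_0$ of rank one with $\|g_0\|=\|g\|$ and $\|g-g_0\|=\eta\|g\|$. Having rank one, it satisfies $\|fg_0h\|\,\|g_0\|=\|fg_0\|\,\|g_0h\|$. Thus $z\ge(x-\eta)(y-\eta)-\eta\ge xy/2$, which proves \eqref{eq:three}.

By induction, \eqref{eq:three} yields $\delta(g_1\cdots g_i,g_{i+1})\le\delta_i+1$ and, symmetrically, $\delta(g_i,g_{i+1}\cdots g_q)\le\delta_i+1$. For $1<i<q$, one more application to the triple $(g_1\cdots g_{i-1},\,g_i,\,g_{i+1}\cdots g_q)$ gives the first claim. The second follows from \eqref{eq:gap}.
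\end{proof}

From now on in this subsection, we assume (F). Given a representation $\pi$ of $G$ over a local field, we write $\nu(u)$, $\gamma(u)$ and $\delta(u,u')$ for the values taken on the images of words $u$ and $u'$.

\begin{lemma}\label{lem:typical}
There are a representation $\pi$ of $G$ over $K$, a place of $K$, and a constant $\kappa>0$ with the following property. For each of the two distributions there is a real number $\lambda^*$ such that, for $m$ large, a random word $u$ of length $m$ satisfies
\begin{equation}\label{eq:typical}
|\nu(u)-\lambda^*|u||\le\kappa|u|/100\qquad\text{and}\qquad\gamma(u)\ge2\kappa|u|
\end{equation}
with probability at least $1-2^{-cm}$.
\end{lemma}

\begin{proof}
Choose $S$ such that the entries of $\rho(G)$ are $S$-integers. Let $X_m$ be the image under $\rho$ of a uniform word of $\tilde A^m$. Suppose that its exponent is at most 0 at every place of $S$, and let $\eps>0$. By Lemma~\ref{lem:LD} and Proposition~\ref{prop:basic}(iii), $X_m$ lies with probability tending to 1 in a set of size $2^{C\eps m}$, where $C$ does not depend on $\eps$. For small $\eps$, this contradicts Theorem~\ref{thm:quoted}(i). So we can fix a place where the exponent is positive.

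Let $\lambda_i=\lim\frac1m\bbE\log\sigma_i(X_m)$; these limits exist because $\sigma_1\cdots\sigma_i$ is the norm of the $i$th exterior power. We have $\lambda_1>0$. The walk is symmetric, so $\sum\lambda_i=\bbE\log|\det X_1|=0$. Hence $\theta=\lambda_r-\lambda_{r+1}$ is positive for some $r$. Let $\pi=\wedge^r\rho$, let $\lambda$ be its exponent, and let $\kappa=\theta/4$. Note that $\gamma(\wedge^rg)=\log(\sigma_r(g)/\sigma_{r+1}(g))$. By Lemma~\ref{lem:LD} for $\pi$ and $\wedge^2\pi$, the quantities $\nu(u)/m$ and $\gamma(u)/m$ concentrate exponentially around $\lambda$ and $\theta$ when $u$ is uniform in $\tilde A^m$. This settles the first distribution, with $\lambda^*=\lambda$.

For reduced words, take $\lambda^*=\beta\lambda$ and apply Lemma~\ref{lem:compare} with $\eta|\lambda|\le\kappa/200$. Suppose that a word of length $m'$ reduces to a word of length $m$ violating \eqref{eq:typical}. Then $|\nu-\lambda m'|>\kappa m/200$ or $\gamma<\theta m'/2$, and both events have exponentially small probability.
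\end{proof}

We fix $\pi$, the place and $\kappa$, and we call a word \emph{typical} if it satisfies \eqref{eq:typical}. Let $L$ be a large constant power of 2, with $\kappa L\ge200$.

The norms of $\pi(u)$ and $\wedge^2\pi(u)$ lie between $2^{-C|u|}$ and $2^{C|u|}$. Working with $\calO(|u|)$ digits, we can therefore compute $\nu(u)$ and $\gamma(u)$ in polynomial time, up to a bounded additive error. For $L$ large, this gives a polynomial-time procedure $\Test$ on pairs $(u,u')$ of words of length at least $L$, such that:
\begin{itemize}
\item the pair passes if $\gamma(u)\ge2\kappa|u|$, $\gamma(u')\ge2\kappa|u'|$ and $\delta(u,u')\le\kappa L/20$;
\item if the pair passes, then $\gamma(u)\ge\kappa|u|$, $\gamma(u')\ge\kappa|u'|$ and $\delta(u,u')\le\kappa L/10$.
\end{itemize}

\begin{algorithm}[H]
\caption{\bf Algorithm $\Merge$}
\DontPrintSemicolon
\KwIn{a word $w$ whose length $t$ is a multiple of $L$}
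start with an empty stack of words\;
\For{$j=0,\dots,t/L-1$}{
push $w(jL,(j+1)L]$\;
\While{the stack holds at least two words, and the top two, $u$ below $u'$, fail $\Test$}{
replace $u$ and $u'$ by the single word $uu'$\;}}
succeed if the stack holds at least two words\;
\end{algorithm}

\begin{lemma}\label{lem:sound}
If $\Merge$ succeeds on a word $w$ of length $t$, then $\ell(w)\ge ct$.
\end{lemma}

\begin{proof}
The final stack is a factorization $w=u_1\cdots u_q$, with $2\le q\le t/L$, in which all consecutive pairs pass $\Test$. Lemma~\ref{lem:avalanche} applies, since $\kappa L\ge\kappa L/5+6$. It gives $\gamma(w)\ge\kappa t-2(t/L)(\kappa L/10+1)\ge\kappa t/2$. On the other hand, $\gamma(w)\le\nu(\pi(w))+\nu(\pi(w)\inv)\le C\ell(w)$.
\end{proof}

To bound the running time, we exhibit many positions across which $\Merge$ never merges. Consider the two-sided random word, and call the multiples of $L$ \emph{cuts}. An interval $(x,y]$ between two cuts is \emph{near} a cut $i$ if $|x-i|$ and $|y-i|$ are both at most $2(y-x)$. The cut $i$ is \emph{safe} if all intervals near $i$ carry typical words. It is \emph{$D$-safe} if those of length at most $D$ do. The latter property depends only on $w(i-2D,i+2D]$.

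\begin{lemma}\label{lem:safe}
If $i$ is safe and $x<i<y$ are cuts, then $(w(x,i],w(i,y])$ passes $\Test$.
\end{lemma}

\begin{proof}
Both intervals are near $i$, so the conditions on gaps hold. Let $y-i=bL$. If $b\ge2$, let $s$ satisfy $2^{s+1}\le b<2^{s+2}$, and split $(i,y]$ at the points $i+L,i+2L,i+4L,\dots,i+2^sL$. If $b=1$, leave it whole. Split $(x,i]$ symmetrically. Every piece is near $i$, and so is every union of two consecutive pieces. Consecutive pieces have lengths within a factor 6 of each other.

Let $u$ and $u'$ be consecutive pieces. Applying \eqref{eq:typical} to $u$, $u'$ and $uu'$ gives
\[\delta(u,u')\le0.02\,\kappa\,(|u|+|u'|)\le0.14\,\kappa\min\{|u|,|u'|\}.\]
As $\gamma(u)\ge2\kappa|u|\ge0.28\,\kappa|u|+6$, Lemma~\ref{lem:avalanche} applies. The two pieces adjacent to $i$ have length $L$, so $\delta(w(x,i],w(i,y])\le0.04\,\kappa L+2\le\kappa L/20$.
\end{proof}

\begin{lemma}\label{lem:cost}
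There is a constant $C_0$ such that, except with negligible probability, $\Merge$ succeeds within $C_0N$ steps on a random word of length $t$. This holds uniformly over the cuts $t\in[N/2,2N]$.
\end{lemma}

\begin{proof}
Let $r(i)$ be the distance from a cut $i$ to the next safe cut strictly to its right. Let $p\ge2$ be an integer such that $\Test$ takes time $\calO(|uu'|^{p-1})$.

\emph{A deterministic bound.} The safe cuts split $(0,t]$ into segments $J_1,J_2,\dots$ By Lemma~\ref{lem:safe}, no word on the stack ever straddles a safe cut. While the blocks of $J_k$ are processed, there are at most $2|J_k|/L$ tests, all on pairs lying inside $J_{k-1}\cup J_k$. The running time is therefore
\begin{equation}\label{eq:cost}
\calO\Big(\sum_k|J_k|^p\Big)=\calO\Big(\sum_{\text{cuts }i\in[0,t)}r(i)^p\Big).
\end{equation}
Moreover, $\Merge$ succeeds if $r(0)<t$.

\emph{The tail of $r(i)$.} At most $5s$ intervals of length $sL$ are near a given cut. For $L$ large, Lemma~\ref{lem:typical} and a union bound give
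\begin{equation}\label{eq:unsafe}
\bbP[i\text{ is not safe}]\le1/4,\qquad\bbP[i\text{ is $D$-safe but not safe}]=\calO(2^{-cD}).
\end{equation}
For large $x$, let $D$ be the largest cut not exceeding $\sqrt x$. Consider the cuts $i+4Dk$, for $1\le k\le x/(4D)$. Whether they are $D$-safe depends on disjoint intervals. By Lemma~\ref{lem:cond}, the probability that none of them is $D$-safe is at most $2^{-\lfloor x/4D\rfloor}$. With \eqref{eq:unsafe}, this gives $\bbP[r(i)>x]=\calO(2^{-c\sqrt x})$. In particular, $\bbE\,r(i)^p$ is a finite constant $C_*$.

\emph{Concentration.} Now let $D$ be the largest cut not exceeding $N^{1/(4p+2)}$. Let $r'(i)$ be the minimum of $D$ and the distance from $i$ to the next $D$-safe cut. Then $r'(i)\le r(i)$, and $r'(i)$ depends only on $w(i-2D,i+3D]$. By the previous paragraph, $r(i)=r'(i)\le D$ for all cuts $i\in[0,t)$, except with negligible probability.

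Sort these cuts into $5D/L$ classes according to their residue modulo $5D$. A class has at most $N/D$ elements, and the corresponding variables $r'(i)^p\in[0,D^p]$ depend on disjoint intervals. By Lemma~\ref{lem:cond}, each has conditional mean at most $2C_*$ given the previous ones. By Azuma's inequality, their sum exceeds $(2C_*+1)N/D$ with probability at most
\[\exp\big(-N/(2D^{2p+1})\big)\le\exp(-\sqrt N/2).\]
Summing over the classes, we see that \eqref{eq:cost} is $\calO(N)$, except with negligible probability.
\end{proof}

\begin{proposition}\label{prop:F}
In case (F), $G$ has a monitor.
\end{proposition}

\begin{proof}
Let $T=N/2^k$, for a large constant $k$. In each round, run $\Merge$ afresh on $w(0,t]$, and interrupt it after $C_0N=\calO(T)$ steps. The verdict is \textsf{Far} if $t\ge N/2$ and $\Merge$ has succeeded. Lemma~\ref{lem:sound} gives (M1) when $k$ is large enough, and Lemma~\ref{lem:cost} gives (M2).
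\end{proof}

\subsection{A monitor for affine representations}\label{sec:affine}

We now assume (S). The group $\rho(H)$ is amenable and a random word has no linear gap, so a different test is needed.

Fix representatives of the right cosets of $H$, with $1$ representing $H$. Given a word $w$, let $g_y$ represent the coset of $w(0,y]$, and let $h_y=\rho(g_{y-1}w_yg_y\inv)$. A finite automaton computes $g_y$ and $h_y$. The possible values of $h_y$ form a finite set $\calH$, closed under inversion. We write
\[h_{x+1}\cdots h_y=(\mu(x,y],\tau(x,y]),\qquad\mu_y=\mu(0,y],\qquad\tau_y=\tau(0,y].\]
Choose $S$ such that the elements of $\calH$ have $S$-integer coordinates. Let $C_1$ be an integer such that both coordinates of any product of $s$ elements of $\calH$ have absolute value at most $2^{C_1s}$, at every place of $S$. If $w(0,t]$ can be completed into a trivial word by at most $2T$ letters, then $h_1\cdots h_t$ is a product of at most $2T$ elements of $\calH$. Hence, for $v\in S$,
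\begin{equation}\label{eq:far}
|\tau_t|_v>2^{2C_1T}\quad\Longrightarrow\quad\ell(w(0,t])>2T.
\end{equation}
Call a place $v\in S$ \emph{active} if some element of $\calH$ has a multiplier of absolute value different from 1 at $v$.

\begin{lemma}\label{lem:affinewalk}
\begin{enumerate}[(i)]
\item Read a random word of length $m$, starting from any coset. The pair formed by the final coset and the product of the $m$ elements of $\calH$ takes each value with probability at most $C\exp(-cm^{1/3})$.
\item Let $v$ be active. For $m$ large and every $y\ge0$, we have $\bbP\big[\log|\mu(y,y+m]|_v\ge m^{5/12}\mid w(0,y]\big]\ge1/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The pair determines the endpoint of the corresponding path in the Schreier graph $Y$ of $\ker\rho$ in $G$. The group $\rho(H)$ acts freely on $Y$, with finitely many orbits. It contains a translation $(1,\tau)\ne1$ and, by Kronecker's theorem, an element whose multiplier $\mu$ has absolute value at least 3 at some place. The $2^k$ translations by $\sum_{i<k}e_i\mu^i\tau$, with $e_i\in\{0,1\}$, are distinct and have word length $\calO(k)$. So $Y$ has exponential growth. We conclude with Theorem~\ref{thm:quoted}(ii), and with Lemma~\ref{lem:compare} for reduced words.

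(ii) The pairs $e_y=(g_{y-1},w_y)$ form a Markov chain on the directed edges of the finite Schreier graph of $H$. For both distributions this chain is irreducible, because the graph is connected and $\alpha$-regular with $\alpha\ge4$. The uniform distribution is stationary. The logarithm of the absolute value of the multiplier of $h_y$ is a function $f(e_y)$. Reversing an edge changes the sign of $f$, so $f$ has mean 0.

As $v$ is active, some closed path has a non-zero $f$-sum. Reducing it cyclically preserves the sum and gives a cycle of either chain. The $f$-sum over an excursion from a state of this cycle is therefore not almost surely 0. By the central limit theorem for finite Markov chains \cite[Section~I.16]{Chu}, $m^{-1/2}\log|\mu(y,y+m]|_v$ converges in distribution to a non-degenerate centered Gaussian, from each of the finitely many possible starting conditions. So the probability in (ii) tends to $1/2$.
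\end{proof}

Let $E\ge4$ be an integer, fixed below. Let $B$ be the largest power of 2 with $B^E\le N^{1/4}$, and let $T=B^E$. Thus $B$ is at least a fixed positive power of $N$. \emph{Block} $j$ is the interval $I_j=(jB,(j+1)B]$. When $B$ divides $t$,
\begin{equation}\label{eq:sum}
\tau_t=\sum_{0\le j<t/B}\mu_{jB}\,\tau(I_j).
\end{equation}
The next lemma says that this sum is not much smaller than its largest term.

\begin{lemma}\label{lem:anti}
There is an integer $C_2\ge1$, independent of $E$, with the following property. Let $t\le2N$ be a multiple of $B$. Except with negligible probability, $|\tau_t|_v\ge2^{-C_2B}|\mu_{jB}|_v$ for all $j<t/B$ and all $v\in S$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:basic}(iii), we can choose $C_2$ so that distinct possible values of $\tau(I_j)$ are more than $2^{1-C_2B}$ apart at every place of $S$. Fix $j$ and $v$, and condition on the letters outside $I_j$. We have
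\[\tau_t/\mu_{jB}=\tau_{jB}/\mu_{jB}+\tau(I_j)+\mu(I_j)\,\tau((j+1)B,t].\]
Multipliers commute, so the pair $(g_{(j+1)B},\mu(I_j))$ takes $B^{\calO(1)}$ values. Each value determines everything on the right-hand side except $\tau(I_j)$. Hence at most one value of $\tau(I_j)$ then gives $|\tau_t/\mu_{jB}|_v<2^{-C_2B}$. By Lemmas~\ref{lem:cond} and~\ref{lem:affinewalk}(i), the inequality fails with probability at most $B^{\calO(1)}\exp(-cB^{1/3})$. A union bound over $j$ and $v$ concludes.
\end{proof}

Let $C_3=C_1+C_2+4$, and fix an active place $v$. Let $s_j$ be an integer within 1 of $\log|\mu_{jB}|_v$, computed from $w(0,jB]$ as explained below. Let $M_t=\max_{j<t/B}s_j$. A block $j<t/B$ is \emph{high at time $t$} if $s_j\ge M_t-C_3B$. Since $M_t$ is non-decreasing, a block which has ceased to be high never becomes high again.

\begin{lemma}\label{lem:few}
Except with negligible probability, at most $B^3$ blocks are high at each time $t\le2N$.
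\end{lemma}

\begin{proof}
For each $i$, define stopping times as follows: $j_1=i$, and $j_{k+1}$ is the least $j\ge j_k+B^2$ with $s_j\ge s_i-C_3B$. Suppose that more than $B^3$ blocks are high at time $t$, and that $i$ is the first of them. Every high block $j$ has $s_j\ge s_i-C_3B$, so at most $B^2$ of them lie in each interval $[j_k,j_{k+1})$. Hence $j_{B+1}<t/B$. Moreover $s_j\le M_t\le s_i+C_3B$ for all $j<t/B$. It follows that
\[s_{j_k+B^2}-s_{j_k}\le2C_3B\qquad\text{for }k=1,\dots,B.\]
Apply Lemma~\ref{lem:affinewalk}(ii) with $m=B^3$. For large $N$ we have $B^{5/4}-2>2C_3B$, so each of these inequalities has probability at most $2/3$ given $w(0,j_kB]$. All of them hold with probability at most $(2/3)^B$. There are at most $2N$ choices for $i$.
\end{proof}

The monitor keeps binary counters for the number of occurrences of each element of $\calH$ among $h_1,\dots,h_y$. Their values at $y=jB$ express $\mu_{jB}$ as a product of powers of fixed elements of $K$, and they yield $s_j$ in time polynomial in $\log N$. The \emph{record} of block $j$ consists of these values, of $s_j$, and of the $B$ elements of $\calH$ read in the block. In each round, the monitor runs the following procedure at every active place which it has not abandoned. The verdict is \textsf{Far} if the procedure succeeds at one of them.

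\begin{algorithm}[H]
\caption{\bf Algorithm $\Peak$ (one round, ending at position $t$, at a place $v$)}
\DontPrintSemicolon
append the records of the $T/B$ new blocks to the list kept from the previous round\;
compute $M_t$ and delete the records of the blocks which are not high at time $t$\;
\lIf{more than $B^3$ records remain}{abandon $v$ for good and stop}
compute a floating-point number $z\in K_v$ within $2^{M_t-(C_2+3)B}$ of $\sum_{j\text{ high}}\mu_{jB}\tau(I_j)$\;
compute an integer $\zeta$ within 1 of $\log|z|_v$ (with $\zeta=-\infty$ if $z=0$)\;
succeed if $\zeta\ge M_t-(C_2+1)B$ and $M_t\ge(C_2+2)B+2C_1T$\;
\end{algorithm}

\begin{proposition}\label{prop:S}
In case (S), $G$ has a monitor.
\end{proposition}

\begin{proof}
Throughout, $N$ is large, so that $4N\le2^B$ and any fixed power of $\log N$ is at most $B$.

\emph{Running time.} Incrementing the counters $T$ times costs $\calO(T+\log N)$. A record has size $\calO(B)$ and is produced in time $\calO(B)$. So lines 1--3 cost $\calO(T+B^4)=\calO(T)$. Line 4 involves at most $B^3$ terms, each of absolute value at most $2^{M_t+1+C_1B}$. It therefore suffices to compute with $\calO(B)$ significant digits, obtaining $\mu_{jB}$ by repeated squaring. By Proposition~\ref{prop:basic}(ii), lines 4--6 cost $B^{\calO(1)}$, with an exponent which does not depend on $E$. We choose $E$ at least equal to this exponent, so that a round costs $\calO(T)$.

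\emph{Condition (M1).} The blocks which are not high contribute at most $t\,2^{M_t-C_3B+1+C_1B}\le2^{M_t-(C_2+3)B}$ to \eqref{eq:sum}. Hence
\begin{equation}\label{eq:error}
|z-\tau_t|_v\le2^{M_t-(C_2+3)B+1}.
\end{equation}
If the procedure succeeds, then $|z|_v\ge2^{M_t-(C_2+1)B-1}$. So $|\tau_t|_v>2^{M_t-(C_2+2)B}\ge2^{2C_1T}$, and \eqref{eq:far} applies.

\emph{Condition (M2).} Let $N/2\le t\le2N$. By Proposition~\ref{prop:basic}(iii) and Lemma~\ref{lem:affinewalk}(i), there is a small constant $c_0>0$ such that, except with negligible probability,
\[\max\{|\mu_t|_v,|\tau_t|_v\}\ge2^{c_0N^{1/3}}\qquad\text{for some }v\in S.\]
Define $s_j$ and $M_t$ as above at this place, active or not. The left-hand side is at most $t\,2^{M_t+1+C_1B}$, so $M_t\ge c_0N^{1/3}/2$. In particular $v$ is active, for otherwise $M_t\le1$. Since $T\le N^{1/4}$, the second condition in line 6 holds.

Discarding two more events of negligible probability, $v$ has not been abandoned (Lemma~\ref{lem:few}), and $|\tau_t|_v\ge2^{M_t-1-C_2B}$ (Lemma~\ref{lem:anti}). By \eqref{eq:error}, we get $\zeta\ge M_t-3-C_2B$. So the first condition in line 6 holds too.
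\end{proof}

\subsection{The complete algorithm}

\begin{theorem}\label{thm:general}
Let $G$ be generated by the finite set $A$. Suppose that $G$ is virtually nilpotent or satisfies $(*)$, and that $\WP_A$ is decidable in time $\exp(o(n^{1/3}))$. Then $\WP_A$ is solved by a machine satisfying (i) and (ii) of the Main Theorem.

If $\WP_A$ is decidable in time $P(n)$ with $P$ bounded by a polynomial, this machine can be chosen to have worst-case complexity $\calO(n+P(n))$.
\end{theorem}

\begin{proof}
Holt and Rees \cite{HR} proved that finitely generated nilpotent groups have a real-time Word Problem. If $G$ is virtually nilpotent, a finite automaton tracks the coset of the input modulo a nilpotent subgroup of finite index, and rewrites each letter as a word of bounded length on the generators of this subgroup. By Proposition~\ref{prop:basic}(i), $\WP_A$ is then solved in real time on all inputs.

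Suppose that $(*)$ holds. By Propositions~\ref{prop:structure}, \ref{prop:F} and~\ref{prop:S}, $G$ has a monitor. Run the machine of Lemma~\ref{lem:realtime}, and halt if it answers \textsf{No}. This gives (i). If a polynomial-time algorithm is available, run it on the remaining inputs. They have negligible probability, so (ii) holds after decreasing $c$, and the worst-case bound is clear.

In general, we insert a second test before calling the given algorithm. We check whether $\rho(w)=1$ in case (F), and whether $g_n=1$ and $h_1\cdots h_n=1$ in case (S). This takes polynomial time by Proposition~\ref{prop:poly} below, and we answer \textsf{No} if the check fails. By Theorem~\ref{thm:quoted}(i) and Lemma~\ref{lem:compare}, or by Lemma~\ref{lem:affinewalk}(i), a random word passes the check with probability $\calO(\exp(-cn^{1/3}))$. This offsets the cost $\exp(o(n^{1/3}))$ of the last stage.
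\end{proof}

\section{Matrices over commutative rings}

\subsection{Proof of the upper bounds in the Main Theorem}

We may replace $R$ by the subring generated by the entries of $\mat(\tilde A)$, and write it as $\bbZ[x_1,\dots,x_k]/I$. The following proof uses a precomputed Gr\"obner basis, as Shpilrain suggested for metabelian groups \cite{Shp}.

\begin{proposition}\label{prop:poly}
For matrices over a commutative ring, $\WP_A$ is decidable in polynomial time.
\end{proposition}

\begin{proof}
Lift the matrices of $\mat(\tilde A)$ to $\bbZ[x_1,\dots,x_k]$. A product of $n$ lifts has entries of degree $\calO(n)$, with coefficients of $\calO(n)$ bits, and it is computed in polynomial time. It remains to decide whether such a polynomial $f$ lies in $I$.

Fix a monomial order refining the total degree. The ideal $I$ has a strong Gr\"obner basis \cite[Section~4.5]{AL}: this is a finite subset of $I$ such that the leading term of every non-zero element of $I$, coefficient included, is a multiple of the leading term of a basis element. While $f\ne0$, subtract from $f$ a multiple of a basis element which cancels its leading term. If there is none, then $f\notin I$. The leading monomial decreases at each step, so there are $\calO(n^k)$ steps. Each of them multiplies the largest coefficient by at most a constant.
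\end{proof}

By Theorem~\ref{thm:general}, it remains to check that $G$ is virtually nilpotent or satisfies $(*)$. The Noetherian ring $R$ has finitely many minimal primes $\mathfrak p_i$, and their intersection is a nilpotent ideal. Let $G_i$ be the image of $G$ in $\GL_d(R/\mathfrak p_i)$; it is linear over a field. The kernel of $G\to\prod_iG_i$ is a nilpotent group. If some $G_i$ is not virtually solvable, then $(*)$ holds. Otherwise $G$ is virtually solvable, so it is virtually nilpotent or satisfies $(*)$. \qed

\subsection{Special cases}\label{sec:special}

\paragraph{Matrices over $\bbQ$.}
Using the divide-and-conquer algorithm of \cite{OS,BJNW} as the last stage, we keep their worst-case bound $\calO(n\log^2n)$, with average-case complexity $n+1+o(1)$.

\paragraph{Solvable groups.}
A finitely generated virtually solvable group is virtually nilpotent or satisfies $(*)$, so Theorem~\ref{thm:general} gives item (b) of the Corollary. A finitely generated metabelian group is a group of matrices over a commutative ring (\cite{Weh}; see also \cite[Section~4.2]{Bre}). So the Main Theorem gives item (a).

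\paragraph{Automorphism groups.}
The groups in item (c) have a polynomial-time Word Problem \cite{Sch,Mos}. They satisfy $(*)$ through their action on homology, whose image contains a free group of rank 2. So Theorem~\ref{thm:general} applies.

\section{Lower bounds}\label{sec:lower}

Under mild hypotheses, an algorithm with random access must read a positive proportion of its input \cite[Section~5]{BJNW}. For Turing machines, the exact bound is elementary. It completes the proof of the Main Theorem.

\begin{proposition}
Let $G$ be non-trivial. A Turing machine solving $\WP_A$ makes at least $n+1$ steps on every word of length $n$. If $|A|\ge2$ and $G$ is not free on $A$, the same holds on reduced words for machines which are only required to be correct on reduced words.
\end{proposition}

\begin{proof}
A machine which halts on $w$ within $n$ steps has not read the marker, so it gives the same answer on all words with prefix $w$. Let $\bar w$ be the formal inverse of $w$, and let $a$ be a letter which is non-trivial in $G$. Then $w\bar w$ is trivial and $w\bar wa$ is not, a contradiction.

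In the reduced case, let $z$ be a non-empty cyclically reduced word which is trivial in $G$. At most three letters $b$ prevent the trivial word $wbz\bar b\bar w$ from being reduced, and $\alpha\ge4$. On the other hand, one of $w$, $wa$ and $w\bar a$ is reduced and non-trivial in $G$.
\end{proof}

\begin{remark}
We do not know whether linear time is possible in the worst case. Let $e_{ij}(x)$ denote the elementary $3\times3$ matrices, and consider the subgroup of $\GL_3(\bbQ)$ generated by $e_{12}(1)$, $e_{23}(1)$ and the diagonal matrices $(2,1,1)$ and $(1,1,2)$. Horner's rule turns the binary expansion of an integer $x$ into a word for $e_{12}(x)$, $e_{23}(x)$ or $e_{13}(x)$, in linear time. The commutator of $e_{12}(x)$ and $e_{23}(y)$ is $e_{13}(xy)$. So a linear worst-case bound for this single group would let a deterministic Turing machine check integer products $xy=z$ in linear time. We know of no such algorithm.
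\end{remark}

\end{document}
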